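\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\io}{\iota}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Fundamental groups of threefolds\dots]{Finite fundamental groups of threefolds without holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

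\begin{document}

\begin{abstract}
We construct smooth projective threefolds with $\CH_0=\Z$, hence without holomorphic forms of positive degree, whose fundamental group is any given finite Coxeter group, any given finite abelian group, or any group obtained from these by split extensions with finite abelian kernel. So every finite group is contained in the finite fundamental group of such a threefold. This is false for surfaces with $p_g=q=0$.

The same groups occur for fivefolds of general type with $\CH_0=\Z$, and all finite cyclic groups occur for fourfolds of general type with $\CH_0=\Z$. Thus the boundedness of the torsion of surfaces of general type with $p_g=0$ has no analogue in any dimension $\ge 4$.
\end{abstract}
\maketitle

\section{Introduction}

A smooth projective variety $X$ is called $\mathcal O$-acyclic if $h^0(\Omega^i_X)=0$ for all $i>0$. This holds whenever $\CH_0(X)=\Z$ (cf.\ \cite{BS}). The $\mathcal O$-acyclic surfaces are those with $p_g=q=0$, and the determination of their fundamental groups is an old problem (cf.\ \cite{Do}, \cite{BCP}). The finite groups that occur are very special. For minimal surfaces of general type the order is at most 5 if $K^2=1$ and at most 9 if $K^2=2$ (cf.\ \cite[Chap.~VII]{BHPV}). It can be as large as 4000 if $K^2=8$ (\cite{BR}), but altogether there are finitely many groups. The remaining surfaces give only cyclic, dihedral and polyhedral groups.

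Here we ask whether restrictions of this kind persist for $\mathcal O$-acyclic varieties of a fixed dimension $n>2$. Does a finite fundamental group have an abelian subgroup of index bounded in terms of $n$? Is its order bounded, if the variety is of general type? Serre's construction (\cite{Se}) realizes every finite group but gives no control on the holomorphic forms, while products of surfaces satisfy both bounds. We know of no earlier answer to either question. We show that the answer to the first is negative for every $n\ge3$, and the answer to the second for every $n\ge 4$.

Let $\cC$ be the smallest class of finite groups such that:
\begin{itemize}
\item $\cC$ contains every finite complex reflection group all of whose reflections have order 2, the trivial group included;
\item if $H\in\cC$ acts on a finite abelian group $A$, then $A\rtimes H\in\cC$.
\end{itemize}
So $\cC$ contains the finite Coxeter groups, in particular the symmetric groups, and the finite abelian groups. We prove (Theorem~\ref{main}) that every group in $\cC$ is the fundamental group of a smooth projective threefold with $\CH_0=\Z$. Hence in dimension 3 there is no restriction at all on the subgroups of a finite fundamental group (Corollary~\ref{embed}), and 3 is the least dimension with this property (Proposition~\ref{surfaces}). For varieties of general type with $\CH_0=\Z$ we obtain all the groups in $\cC$ in each dimension $\ge5$, and all the finite cyclic groups in dimension 4 (Theorem~\ref{general}).

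The threefolds are genus one fibrations over a rational surface, whose multiple fibres absorb the ramification of a simply connected Galois cover of the base. Producing a fundamental group from multiple fibres is classical for surfaces (\cite{Do}); for elliptic threefolds see \cite{BT} and \cite{CHL}. The zero-cycles are controlled by comparison with the Jacobian fibration, as in \cite{BKL}. The difficulty is to prescribe many multiple fibres while keeping the Jacobian rational. We do this by means of auxiliary multiple fibres, placed so that they do not contribute to the fundamental group.

The necessary tools are collected in \S2. In \S3 we state the realization theorem, reduce it to the existence of certain covers of a quadric and construct these covers. In \S4 we compare with surfaces and treat varieties of general type. The threefolds themselves are built in \S5.

\medskip
\noindent{\bf Notation} The ground field is $\C$ and $\pi_1$ denotes the topological fundamental group. We write $\Z_m$ for the cyclic group of order $m$ and $\DD$, $\DD^*$ for a disc and a punctured disc centred at $0\in\C$. The equality $\CH_0(X)=\Z$ means that any two points of $X$ are rationally equivalent. An automorphism $\si$ acts on functions by $\si f=f\circ\si\inv$.

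\section{Set-up and preliminaries}

If $Z^0$ is a dense Zariski open subset of a smooth variety $Z$, then $\pi_1(Z^0)\to\pi_1(Z)$ is onto, and its kernel is normally generated by the meridians of the divisorial components of $Z\setminus Z^0$. Besides this standard fact we need the following results.

\begin{prop}[\cite{Ar}, {\cite[Theorem~7.8]{Ko}}]\label{armstrong}
Let a group $\Ga$ act holomorphically and properly discontinuously on a simply connected complex manifold $M$. Then $\pi_1(M/\Ga)$ is the quotient of $\Ga$ by the subgroup generated by the elements that have a fixed point. If $M/\Ga$ is a projective variety, its resolutions have the same fundamental group.
\end{prop}

\begin{prop}[{\cite[Proposition~3.27]{No}}]\label{nori}
Let $C$ and $R$ be curves without common components on a smooth projective surface $Z$, such that $C+R$ has simple normal crossings. If every component of $C$ has positive self-intersection, then the kernel of $\pi_1(Z\setminus(C\cup R))\to\pi_1(Z\setminus R)$ is abelian.
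\end{prop}

The next lemma is a form of the argument of \cite{BKL}.

\begin{lem}\label{chow}
Let $q\colon X\to J$ be a surjective morphism of smooth projective varieties, with $\CH_0(J)=\Z$. Assume that there is $n>0$ such that $n[x]=n[x']$ in $\CH_0(X)$ for any two points $x,x'$ of a general fibre of $q$. Then $\CH_0(X)=\Z$.
\end{lem}
\begin{proof}
Take a smooth projective variety $M$ with a morphism to $X$ such that $M\to J$ is generically finite, of degree $d>0$. Pulling back to $M$ and pushing forward to $X$ defines $s\colon\CH_0(J)\to\CH_0(X)$. For $x$ in a dense open subset of $X$, the class $s(q_*[x])$ is a sum of $d$ points of the fibre through $x$. So $nd[x]=n\,s(q_*[x])$ does not depend on $x$. The points of a dense open subset generate $\CH_0(X)$, hence $nd$ kills the classes of degree 0. These form a divisible group, which therefore vanishes.
\end{proof}

From now on $Q:=\pp^1\times\pp^1$, with affine coordinates $x,y$, and $\io$ is the involution $(x,y)\mapsto(-x,-y)$. We denote by $\Fix$ the set of its four fixed points.

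\begin{defn}\label{good}
Let $G$ be a finite group. A {\em good $G$-cover} is a smooth projective surface $Y$ with a faithful action of $G\times\langle\io\rangle$, together with a $G$-invariant and $\io$-equivariant morphism $p\colon Y\to Q$ such that $\C(Y)^G=\C(Q)$ and:
\begin{itemize}
\item[(a)] $p$ is finite and \'etale over a neighbourhood of $\Fix$, and $\io$ fixes every point of $p\inv(\Fix)$;
\item[(b)] the ramification index of $\C(Y)/\C(Q)$ along every $\io$-invariant irreducible curve of $Q$ is at most 2;
\item[(c)] $Y$ is simply connected.
\end{itemize}
\end{defn}

By (a), the map $Y/\io\to Q/\io$ is an unramified $G$-cover over a neighbourhood of the four nodes of $Q/\io$.

\section{The realization theorem}

\begin{thm}\label{main}
For every $G\in\cC$ there is a smooth projective threefold $X$ with $\CH_0(X)=\Z$ and $\pi_1(X)\cong G$.
\end{thm}

\begin{cor}\label{embed}
Every finite group is a subgroup of the finite fundamental group of a smooth projective threefold with $\CH_0=\Z$. For a $p$-group, this fundamental group can be chosen to be a $p$-group.
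\end{cor}
\begin{proof}
The symmetric groups belong to $\cC$. So do the Sylow $p$-subgroups of the symmetric groups of degree $p^n$, which are iterated wreath products of $\Z_p$.
\end{proof}

The theorem rests on the following criterion, whose proof occupies \S\ref{secproof}.

\begin{thm}\label{criterion}
If there exists a good $G$-cover, then there is a smooth projective threefold $X$ with $\CH_0(X)=\Z$ and $\pi_1(X)\cong G$.
\end{thm}

Granting this, Theorem~\ref{main} follows from Propositions~\ref{reflection} and~\ref{split} below.

\subsection{Reflection groups}

\begin{prop}\label{reflection}
Let $G\subset \mathrm{GL}(V)$ be a finite complex reflection group all of whose reflections have order $2$. Then there is a good $G$-cover.
\end{prop}
\begin{proof}
Let $r=\dim V$. By the Chevalley--Shephard--Todd theorem, the ring of invariants of $G$ is a polynomial ring in forms $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$. Embed $Q$ in $\pp^3$ by $(1,x,y,xy)$, so that $\io$ acts as $\mathrm{diag}(1,-1,-1,1)$, and let $\widehat Q\subset\C^4$ be the affine cone. Choose general $\io$-invariant forms $g_i$ of degree $2d_i$ on $\C^4$ and set
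\[
\widehat Y:=\{(\xi,v)\in\widehat Q\times V:\ f_i(v)=g_i(\xi),\ i=1,\dots,r\}.
\]
This is a complete intersection of dimension 3, finite over $\widehat Q$, and $\widehat Y/G=\widehat Q$. Its only point with $\xi=0$ is the origin.

For fixed $\xi\ne0$ the linear map $(g_i)\mapsto(g_i(\xi))\in\C^r$ is onto, because even powers of the coordinates are invariant. Hence the triples $(\xi,v,(g_i))$ that satisfy the equations and have $\xi\neq 0$ form a bundle of affine spaces over $(\widehat Q\setminus0)\times V$. For general $g_i$ we get:
\begin{enumerate}
\item $\widehat Y\setminus0$ is smooth, by generic smoothness;
\item if $w\in G$ and $V^w$ has codimension $c$, then the points of $\widehat Y\setminus0$ with $v\in V^w$ form a set of dimension $\le3-c$;
\item if $\xi$ represents a point of $\Fix$, then $(g_i(\xi))$ is not a branch point of $V\to V/G=\C^r$.
\end{enumerate}
The link of an isolated complete intersection singularity of dimension 3 is connected and simply connected (\cite{Ha}). Since $\widehat Y$ is weighted homogeneous, the same is true of $\widehat Y\setminus0$.

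Let $\C^*$ act with weight 1 on $\xi$ and weight 2 on $v$. The action on $\widehat Y\setminus0$ is free, so the quotient $Y$ is a smooth simply connected projective surface, with $Y/G=Q$. Let $\io$ act by $(\xi,v)\mapsto(\io\xi,v)$. Over $\Fix$ one has $\io\xi=\pm\xi$, and $(\pm\xi,v)$ define the same point of $Y$. Together with (3) this gives condition (a). An element $w\in G$ fixes the class of $(\xi,v)$ only if $wv=v$. So by (2) a nontrivial element fixing a curve pointwise is a reflection, and has order 2. Since the inertia group of a curve is cyclic, this gives (b).
\end{proof}

\subsection{Split extensions}

Next we take an abelian cover of a good cover, branched along very positive curves. Such a cover usually has a nontrivial fundamental group (cf.\ \cite{PT}). We remove it by making the branch curves pass through prescribed points.

\begin{prop}\label{split}
Let a finite group $H$ act on a finite abelian group $A$. If there is a good $H$-cover, then there is a good $(A\rtimes H)$-cover.
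\end{prop}
\begin{proof}
Let $p\colon Y\to Q$ be a good $H$-cover. Put $\bar H:=H\times\langle\io\rangle$ and let $\io$ act trivially on $A$. Let $m$ be the exponent of $A$. Choose a surjection of $\bar H$-modules $\alpha\colon\Z[\bar H]^r\to A$, and write $b_1,\dots,b_r$ for the standard basis. The kernel of $\alpha$ contains $m\sum_{\si,j}\si b_j$, so it is generated as a group by elements
\[
\nu_l=\sum_{\si\in\bar H,\,j}\nu_l(\si,j)\,\si b_j,\qquad l=1,\dots,s,
\]
all of whose coefficients are positive.

Take an effective ample $\bar H$-invariant divisor on $Y$ that misses $p\inv(\Fix)$. Blow up $s$ general $\bar H$-orbits. The resulting surface, which we still call $Y$, is a good $H$-cover. Denote by $\si E_l$, for $\si\in\bar H$ and $1\le l\le s$, the exceptional curves, and by $L$ the pull back of the chosen divisor. For $k\gg0$ take general curves
\[
C_j\in\Big|kmL-\sum_{l,\si}\nu_l(\si,j)\,\si\inv E_l\Big|,\qquad j=1,\dots,r,
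\]
and set $C:=\sum_{\si,j}\si C_j$. Notice that $\si C_j\cdot E_l=\nu_l(\si,j)$.

\smallskip
{\em Step 1: the group $\pi_1(Y\setminus C)$ has order at most $|A|$.}

The above linear systems are very ample. They separate 1-jets simultaneously at all the points of any $\bar H$-orbit, since these points remain distinct when the curves $\si E_l$ are contracted. So the $\si C_j$ are smooth, irreducible and distinct. Let $\Phi\subset Y$ be the set of points with nontrivial stabilizer in $\bar H$. Having a triple point or a tangency at a given point outside $\Phi$ imposes three conditions on $C_1,\dots,C_r$. Hence $C$ is nodal outside $\Phi$.

The curve $C$ misses any prescribed finite set. So it meets $\Phi$ only at points whose stabilizer is the inertia group of a curve, and in particular it misses $p\inv(\Fix)$. At a given such point, it is two conditions for some $C_j$ to be tangent to an eigendirection of the stabilizer. It is also two conditions for $\sum_jC_j$ to pass twice through the orbit of the point. Since $\dim\Phi\le1$, neither happens. Therefore $C$ has smooth branches with distinct tangents at every point of $C\cap\Phi$.

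Blowing up $C\cap\Phi$, we obtain a divisor with simple normal crossings. The number of points blown up on $\si C_j$ grows at most linearly with $k$, whereas $C_j^2$ grows quadratically. So the strict transforms have positive self-intersection. The complement of a finite set in $Y$ is simply connected, hence $\pi_1(Y\setminus C)$ is abelian by Proposition~\ref{nori}. It is generated by the meridians $\mu_{\si,j}$ of the curves $\si C_j$, and the homology class of $E_l$ gives the relation $\sum\nu_l(\si,j)\mu_{\si,j}=0$. Thus it is a quotient of $\Z[\bar H]^r/\ker\alpha=A$.

\smallskip
{\em Step 2: construction of the cover.}

Let $f_j$ be a rational function with
\[
\dv f_j=C_j+\sum_{l,\si}\nu_l(\si,j)\,\si\inv E_l-kmL,
\]
and put $g_j:=f_j\cdot\io f_j$. Let $F$ be the field obtained from $\C(Y)$ by adjoining roots $z_{h,j}$ of the equations $z_{h,j}^m=hg_j$, for $h\in H$ and $1\le j\le r$. The function $hg_j$ has a simple zero along $hC_j$, where the other ones have order 0. So the Galois group of $F/\C(Y)$ is $\Z_m[H]^r$. We extend the action of $\bar H$ to $F$ by $h'z_{h,j}=z_{h'h,j}$ and $\io z_{h,j}=z_{h,j}$. Let $F'\subset F$ be the fixed field of the kernel of the map $\Z_m[H]^r\to A$ induced by $\alpha$. Then $(A\rtimes H)\times\langle\io\rangle$ acts faithfully on $F'$, and the invariants of $A\rtimes H$ are $\C(Q)$. Let $Y'$ be the minimal resolution of the normalization of $Y$ in $F'$.

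The inertia group in $A$ of a curve $B\subset Y$ is generated by
\[
\sum_{\si\in\bar H,\,j}\ord_B(\si f_j)\,\alpha(\si b_j).
\]
For $B=E_l$ this element is $\alpha(\nu_l)=0$, and by symmetry it vanishes for all the $\si E_l$. Along any other curve not contained in $C$ all the orders are divisible by $m$. By purity of the branch locus, $Y'$ contains as an open subset a connected unramified $A$-cover of $Y\setminus C$. By Step 1 this is the universal cover. So $Y'$ is simply connected, which is (c).

Near $p\inv(\Fix)$ the functions $hg_j$ are units. So the cover defined by $F$ is \'etale there, and the $\io$-invariant functions $z_{h,j}$ separate the points of its fibres. This gives (a). Finally, the curve $p(C_j)$ is not $\io$-invariant, for otherwise $\io C_j$ would be an $H$-translate of $C_j$. Hence $Y'\to Y$ is unramified along the curves that dominate an $\io$-invariant curve of $Q$, and (b) holds.
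\end{proof}

\section{Surfaces and varieties of general type}

\subsection{Surfaces}

The following consequence of the classification of surfaces shows that Theorem~\ref{main} and Corollary~\ref{embed} fail in dimension 2.

\begin{prop}\label{surfaces}
There is a constant $c$ with the following property. If a smooth projective surface with $p_g=q=0$ has finite fundamental group, then this group has a cyclic subgroup of index $\le c$.
\end{prop}
\begin{proof}
We may assume that the surface is minimal. Rational and Enriques surfaces give the groups $1$ and $\Z_2$. A properly elliptic surface with $p_g=q=0$ is fibred over $\pp^1$ and has Euler number 12. Its fundamental group is then the orbifold fundamental group of the base (\cite[Theorem~II.2.3]{FM}). If finite, this is cyclic, dihedral or of order $\le60$. Surfaces of general type with $p_g=0$ have $K^2\le9$, and so they form finitely many deformation types (\cite{Gi}).
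\end{proof}

\subsection{Varieties of general type}

We raise the Kodaira dimension by a diagonal quotient of a product, in the spirit of the threefolds with $\chi=0$ of Ein and Lazarsfeld (\cite{EL}).

\begin{prop}\label{plus2}
Let $X$ be a smooth projective variety of dimension $n\ge2$ with $\CH_0(X)=\Z$. Then there is a smooth projective variety of general type $W$ of dimension $n+2$ with $\CH_0(W)=\Z$ and $\pi_1(W)\cong\pi_1(X)$.
\end{prop}
\begin{proof}
Let $T$ be a Burniat surface with $K^2=6$ (cf.\ \cite{BCP}). Then $K_T$ is ample, $p_g(T)=q(T)=0$, and $H:=\Z_2^2$ acts faithfully on $T$ with quotient the Del Pezzo surface of degree 6. By \cite{IM} one has $\CH_0(T)=\Z$. Every element of $H$ has a fixed point on $T$, by the holomorphic Lefschetz formula.

Choose a very ample divisor $M$ on $X$ with $K_X+2M$ ample. Let $X'\to X$ be the fibre product of the double covers branched on two general members of $|2M|$. It is a smooth $H$-cover with $K_{X'}$ ample. The two branch divisors meet, so $H$ fixes a point of $X'$. Let $W$ be a resolution of $(X'\times T)/H$ which is an isomorphism over the smooth locus.

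At each of its fixed points on $X'\times T$, an involution of $H$ has the eigenvalue $-1$ with multiplicity at least 2. So the quotient map is \'etale in codimension 1, and the quotient has canonical singularities by the Reid--Tai criterion (cf.\ \cite{Re}). Its canonical class is ample, hence $W$ is of general type. The general fibre of $W\to X$ is $T$, so $\CH_0(W)=\Z$ by Lemma~\ref{chow}.

Let $\Ga_1$ and $\Ga_2$ be the groups of all lifts of elements of $H$ to the universal covers of $X'$ and $T$. By Proposition~\ref{armstrong}, $\pi_1(W)=(\Ga_1\times_H\Ga_2)/F$, where $F$ is generated by the pairs both of whose entries have a fixed point. The point of $X'$ fixed by $H$ gives a section $s\colon H\to\Ga_1$ whose image fixes a point. Since $T/H$ is simply connected, $\Ga_2$ is generated by elements with fixed points. So the homomorphism $\ga\mapsto(s(\bar\ga),\ga)$, where $\bar\ga\in H$ is the image of $\ga$, maps $\Ga_2$ into $F$. In particular $F$ contains $1\times\pi_1(T)$, and $\pi_1(W)$ is the quotient of $\Ga_1$ by the projection of $F$. Since every element of $H$ has a fixed point on $T$, this projection is generated by all the elements of $\Ga_1$ with a fixed point. Thus $\pi_1(W)=\pi_1(X'/H)=\pi_1(X)$.
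\end{proof}

\begin{thm}\label{general}
Assume either that $G\in\cC$ and $n\ge5$, or that $G$ is finite cyclic and $n=4$. Then there is a smooth projective $n$-fold of general type with $\CH_0=\Z$ and fundamental group $G$.
\end{thm}
\begin{proof}
In the first case apply Proposition~\ref{plus2} to $X\times\pp^{n-5}$, with $X$ as in Theorem~\ref{main}. For $G=\Z_m$ apply it to an elliptic surface with $p_g=q=0$ obtained from a rational one by two logarithmic transformations of order $m$. This surface has fundamental group $\Z_m$ (\cite{Do}) and $\CH_0=\Z$ (\cite{BKL}).
\end{proof}

\begin{rem}
Two questions are not settled by our results. We do not know whether every finite group is itself the fundamental group of an $\mathcal O$-acyclic threefold. Nor do we know whether finite fundamental groups of $\mathcal O$-acyclic threefolds of general type have bounded order.
\end{rem}

\section{Proof of the criterion}\label{secproof}

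Here we prove Theorem~\ref{criterion}. We fix a good $G$-cover $p\colon Y\to Q$ and an elliptic curve $E=\C/\Lambda$, and we identify the torsion subgroup of $E$ with $(\Q/\Z)^2$.

\subsection{The branch divisor}

Let $\Sigma\subset Q$ be the closed set over which $p$ is not finite and \'etale. It is $\io$-invariant and disjoint from $\Fix$. By repeatedly blowing up pairs of conjugate points over $\Sigma$, we obtain a surface $S$ with an action of $\io$ such that the preimage $\De$ of $\Sigma$ is a divisor with simple normal crossings and:
\begin{itemize}
\item[(D1)] every curve of $Y$ contracted by $p$ dominates a component of $\De$;
\item[(D2)] the $\io$-invariant components of $\De$ are pairwise disjoint;
\item[(D3)] every other component of $\De$ is disjoint from its conjugate.
\end{itemize}
Here (D1) can be achieved because a divisorial valuation of $\C(Y)$ restricts to a divisorial valuation of $\C(Q)$. Write
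\[
\De=D+\sum_{i=1}^k(C_i+\io C_i),
\]
where $D$ is the sum of the invariant components. For an irreducible curve $B\subset S$ let $e(B)$ be the ramification index of $\C(Y)/\C(S)$ along $B$, and put $e_i:=e(C_i)=e(\io C_i)$. No exceptional curve is invariant, so $e(B)=2$ for every component $B$ of $D$, by (b).

Let $\delta(x,y)$ be an affine equation of the image of $D$ in $Q$, and let $(a,b)$ be the bidegree of this curve; we take $\delta=1$ if $D=0$. Since the curve misses $\Fix$, the monomials $1$, $x^a$, $y^b$ appear in $\delta$. Since $\io\delta=\pm\delta$, it follows that $\io\delta=\delta$ and that $a,b$ are even. So on $S$ we have, for suitable integers $\varepsilon_i$:
\begin{equation}\label{delta}
\dv\delta\equiv D+\sum_i\varepsilon_i(C_i+\io C_i)\pmod 2.
\end{equation}

\subsection{The auxiliary curves}

Set $e_{-1}=e_0:=1$, $m:=\prod e_i$ and
\[
w_{-1}:=(0,1),\qquad w_j:=(1,2j)\quad\text{for }0\le j\le k.
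\]
These vectors of $\Z^2$ are primitive and pairwise independent. Fix an even integer $N>0$ divisible by $m^2\det(w_i,w_j)$ for all $i\ne j$. For $-1\le j\le k$ define the following points of $E[N]$:
\[
\eta:=(\tfrac12,\tfrac12),\qquad t_j:=w_j/N,\qquad s_j:=e_jt_j.
\]
Since $s_{-1}$ and $s_0$ generate $E[N]$, there are integers $n_{ij}$ such that
\begin{equation}\label{nij}
t_i=\varepsilon_i\eta+\sum_{j=-1}^kn_{ij}s_j,\qquad i=1,\dots,k.
\end{equation}

Let $P\in S$ be the fixed point $x=y=0$. Take an $\io$-invariant divisor $M$ on $S$, so ample that each system $|M-\sum_in_{ij}C_i|$ separates 2-jets simultaneously at any three points. For $-1\le j\le k$ let $A_j$ be a general member of $|M-\sum_in_{ij}C_i|$ among those that pass through $P$. Put $A:=\sum_j(A_j+\io A_j)$. By Bertini's theorem and a count of conditions:
\begin{itemize}
\item[(A1)] the curves $A_j$, $\io A_j$ are smooth, irreducible, ample, distinct and not contained in $\De$;
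\item[(A2)] $\De+A$ has normal crossings at every point of $\De$;
\item[(A3)] in the coordinates $x,y$, the $A_j$ have distinct tangent lines at $P$, and each has contact of order exactly 2 with its tangent line.
\end{itemize}
For (A2), observe that passing through two conjugate points of $\De$ imposes two conditions on $A_j$. So $A_j\cap\io A_j\cap\De=\emptyset$.

The divisor $A_j+\sum_in_{ij}C_i$ is linearly equivalent to its conjugate. Hence there is a rational function $\varphi_j$ with
\begin{equation}\label{phi}
\dv\varphi_j=A_j-\io A_j+\sum_in_{ij}(C_i-\io C_i).
\end{equation}
The product $\varphi_j\cdot\io\varphi_j$ is constant, and we rescale so that it equals 1.

To an irreducible curve $B\subset S$ we attach the {\em label}
\[
\ell(B):=\ord_B(\delta)\,\eta+\sum_j\ord_B(\varphi_j)\,s_j\in E[N].
\]
By \eqref{delta}, \eqref{nij} and \eqref{phi}, the components of $D$ have label $\eta$, and
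\[
\ell(C_i)=t_i,\qquad\ell(\io C_i)=-t_i,\qquad\ell(A_j)=s_j,\qquad\ell(\io A_j)=-s_j.
\]

\begin{lem}\label{labels}
Let $B$ be a component of $\De$ and let $B'\ne B$ be a component of $\De+A$ that meets $B$. If $a\,\ell(B)+b\,\ell(B')=0$ for integers $a,b$, then $e(B)$ divides $a$ and $e(B')$ divides $b$.
\end{lem}
\begin{proof}
The label of a component not contained in $D$ is $\pm c\,w_j/N$ for some $j$ and some divisor $c$ of $m$. The ramification index along such a component divides $m$.

Suppose that one of the two curves is contained in $D$. By (D2) the other one is not, and up to exchanging them the relation is $a\eta\pm bc\,w_j/N=0$. The only element of order 2 of $(\Q/\Z)w_j$ is $w_j/2$, which is not $\eta$. So $a$ is even and $N$ divides $bc$. Hence $m$ divides $b$.

Suppose that the labels are $\pm c\,w_i/N$ and $\pm c'w_j/N$ with $i\ne j$. Then $N$ divides $ac\det(w_i,w_j)$ and $bc'\det(w_i,w_j)$. So $m$ divides $a$ and $b$.

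By (D3), in the remaining case $B$ is $C_i$ or $\io C_i$ and $B'$ is $A_i$ or $\io A_i$, for the same $i$. Then $e(B')=1$ and $a\equiv\pm be_i\pmod N$. So $e_i$ divides $a$.
\end{proof}

\subsection{The threefold}

Set $U':=S\setminus(\De\cup A\cup\Fix)$ and $U:=U'/\io$. Let $\bar Z\to S$ be the normalization of the cover, possibly disconnected, given by
\[
z^2=\delta,\qquad z_j^N=\varphi_j\quad(-1\le j\le k).
\]
Its restriction $Z\to U'$ is \'etale by \eqref{delta} and \eqref{phi}. We lift $\io$ to $\bar Z$ by $z\mapsto z$, $z_j\mapsto1/z_j$. Then $Z\to U$ is a principal bundle for the group
\[
\Ga:=\Z_2\times(\Z_N^{k+2}\rtimes\langle\io\rangle).
\]
We let $\Ga$ act on $E$. The generator of $\Z_2$ acts as translation by $\eta$, the generator $z_j\mapsto\exp(2\pi i/N)z_j$ acts as translation by $s_j$, and $\io$ acts as $-1$. The quotient $X_U:=(Z\times E)/\Ga$ is smooth and connected, and it is a flat bundle over $U$ with fibre $E$. We define $X$ to be a projective resolution of $X_0:=(\bar Z\times E)/\Ga$ which is an isomorphism over $X_U$.

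Denote by $\theta$ the monodromy action of $\pi_1(U)$ on $E$. With the appropriate sign convention, the meridian $\mu_B$ of a component $B$ of $\De+A$ acts as translation by $\ell(B)$. We call a loop in $U$ {\em odd} if it does not lift to a loop in $U'$. An odd loop acts on $E$ by a map $e\mapsto c-e$, which has four fixed points.

\begin{prop}\label{CH0}
One has $\CH_0(X)=\Z$.
\end{prop}
\begin{proof}
Multiplication by $N$ on $E$ induces a finite map $X_U\to J_U$, where $J_U:=(U'\times E)/(\io,-1)$. The function field of $J_U$ is $\C(\wp,x\wp',y\wp')$, where $\wp$ is the Weierstrass function of $E$. So $J_U$ is rational. Two points of a fibre of $X_U\to J_U$ lie on the same copy of $E$ and differ by a point of $E[N]$. Since $\CH_0$ is a birational invariant of smooth projective varieties, we may assume that the map extends to a morphism from $X$ to a smooth projective model of $J_U$. Now apply Lemma~\ref{chow} with $n=N$.
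\end{proof}

\subsection{The fundamental group}

A {\em small loop} is the image of a circle around 0 under a holomorphic map $u\colon\DD\to S/\io$ such that $u(\DD^*)\subset U$. It defines a conjugacy class in $\pi_1(U)$. Let $K\subset\pi_1(U)$ be the normal subgroup generated by the small loops $\ga$ such that $\theta(\ga)$ has a fixed point on $E$. In particular $K$ contains all the odd small loops.

\begin{lem}\label{pi1X}
One has $\pi_1(X)\cong\pi_1(U)/K$.
\end{lem}
\begin{proof}
Let $u$ define a small loop $\ga$. Put $n:=|\Ga|$ and $\zeta:=\exp(2\pi i/n)$. The map $u(t^n)$ lifts to a holomorphic disc $\tilde u$ in $\bar Z$, and $\tilde u(\zeta t)=g\,\tilde u(t)$ for some $g\in\Ga$. Up to conjugation and inversion, $g$ acts on $E$ as $\theta(\ga)$.

If $e\in E$ is fixed by $g$, then $(\tilde u(t),e)$ descends to a holomorphic disc in $X_0$. This disc lifts to $X$, because $X\to X_0$ is a projective modification which is an isomorphism over $X_U$. So the flat lift of $\ga$ through any fixed point of $\theta(\ga)$ is contractible in $X$. Conversely, assume that $u$ lifts to a holomorphic disc in $X$. After the base change $t\mapsto t^n$, its image in $X_0$ lifts to a disc $(\tilde u(t),e(t))$ in $\bar Z\times E$ with $e(\zeta t)=g\,e(t)$. Then $g$ fixes $e(0)$, so $\theta(\ga)$ has a fixed point.

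Consider now the surjection $\pi_1(X_U)\to\pi_1(X)$ and the exact sequence
\[
\Lambda=\pi_1(E)\to\pi_1(X_U)\to\pi_1(U)\to1.
\]
The image of a general line through $P$ gives an odd small loop. The restriction of $X_U$ to this loop has fundamental group $\Lambda\rtimes\Z$, with $1\in\Z$ acting as $-1$. The elements $(\lambda,1)$, $\lambda\in\Lambda$, form four conjugacy classes, indexed by $\Lambda/2\Lambda$. These classes are represented by the flat lifts through the four fixed points. So all the $(\lambda,1)$ are trivial in $\pi_1(X)$, and hence so is the image of $\Lambda$.

Thus $\pi_1(X)$ is a quotient of $\pi_1(U)$, and we have seen that the kernel contains $K$. The kernel is normally generated by the projections of the meridians of the divisors in $X\setminus X_U$. These are small loops whose discs lift to $X$, so they belong to $K$.
\end{proof}

The next lemma is the reason for making the auxiliary curves pass through $P$.

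\begin{lem}\label{kill}
For every component $B$ of $\De+A$ one has $\mu_B^{e(B)}\in K$.
\end{lem}
\begin{proof}
The meridians of $B$ and $\io B$ are conjugate in $\pi_1(U)$, so it suffices to consider one curve in each pair. If $B\subset D$, then $\mu_B^2$ is a small loop acting as translation by $2\eta=0$.

Let $B=A_j$. By (A3), after a linear change of the coordinates $x,y$ the curves $A_j$ and $\io A_j$ are given near $P$ by $y=\pm\beta x^2+O(x^3)$, with $\beta\ne0$. The other components of $A$ are transversal to $y=0$ at $P$. Fix a small $\epsilon>0$. For $|\lambda|$ much smaller than $\epsilon$, let $R_\lambda\subset S/\io$ be the image of $\{y=\lambda x,\ |x|\le\epsilon\}$. This is a disc with coordinate $x^2$, and its boundary $\ga_\lambda$ is freely homotopic to $\ga_0$ in $U$.

The disc $R_0$ leaves $U$ only at its centre. So $\ga_0$ is an odd small loop, and $\ga_0\in K$. For $\lambda\ne0$ the disc $R_\lambda$ leaves $U$ at exactly two points. One is the centre. The other is the image of the two conjugate points with $x$ close to $\pm\lambda/\beta$, and there $R_\lambda$ crosses the image of $A_j$ transversally. Hence $\ga_\lambda$ is the product of an odd small loop and a conjugate of $\mu_{A_j}$. It follows that $\mu_{A_j}\in K$.

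Finally let $B=C_i$. By (A1) and (A2), the curves $C_i$ and $\io A_i$ cross transversally at a point lying on no other component of $\De+A$. In local coordinates in which they are the zero loci of the first and of the second coordinate, the disc $t\mapsto(t^{e_i},t)$ defines the small loop $\mu_{C_i}^{e_i}\mu_{\io A_i}$. It acts as translation by $e_it_i-s_i=0$, so it lies in $K$. Since $\mu_{\io A_i}\in K$, we get $\mu_{C_i}^{e_i}\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Regard $U'$ as an open subset of $Q\setminus\Sigma$ and put $Y_U:=p\inv(U')$. Then $Y_U/\io\to U$ is a connected unramified $G$-cover, and it defines a surjection $\rho\colon\pi_1(U)\to G$. For a component $B$ of $\De+A$, the element $\rho(\mu_B)$ has order $e(B)$. By Proposition~\ref{CH0} and Lemma~\ref{pi1X}, it remains to show that $K=\ker\rho$.

Let $\ga$ be a small loop, defined by a disc $u$, such that $\theta(\ga)$ has a fixed point. By (a), the cover extends to an unramified cover of $(S\setminus\De)/\io$. So $\rho(\ga)=1$ if $u(0)\notin\De/\io$. If $u(0)\in\De/\io$, then $u$ lifts to $S$ near 0, because $\io$ acts freely near $\De$. By (A2) we can write $\ga=\mu_B^a\mu_{B'}^b$, with $B$ and $B'$ as in Lemma~\ref{labels}. (If only one component $B$ passes through the centre, take $B'=A_0$ and $b=0$.) Then $\theta(\ga)$ is translation by $a\,\ell(B)+b\,\ell(B')$. It has a fixed point, so it is the identity, and Lemma~\ref{labels} gives $\rho(\ga)=1$. This proves that $K\subset\ker\rho$.

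For the opposite inclusion, note that $\ker\rho=\pi_1(Y_U/\io)$. The surface $Y$ is simply connected and $\io$ has fixed points on it. So the minimal resolution $\tilde Y$ of $Y/\io$ is simply connected by Proposition~\ref{armstrong}. Hence $\ker\rho$ is normally generated by the meridians of the curves in $\tilde Y\setminus(Y_U/\io)$. The meridians of the $(-2)$-curves over the nodes map to odd small loops, which lie in $K$. By (D1), every other curve dominates the image of a component $B$ of $\De+A$, and its meridian maps to a conjugate of $\mu_B^{e(B)}$. This lies in $K$ by Lemma~\ref{kill}. Therefore $K=\ker\rho$ and $\pi_1(X)\cong G$.
\end{proof}

\end{document}
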